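\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\st}{\mathrm{st}}
\begin{document}
\title{On the Strong Homotopy Quantization of a Presymplectic Foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\omega$ be a closed $2$-form of constant rank $2n$ on a manifold $M$. A quantization of its space of leaves is a flat $A_\infty$-deformation of the algebra of leafwise forms. Its construction meets infinitely many obstructions in leafwise cohomology. I show that, when $M$ is open and has homotopy dimension at most $2n+2$, deforming $\omega$ removes all of them except for one characteristic class. Namely, $\omega$ can be deformed to a form having a quantization of prescribed class $\Omega$ if and only if $\widehat{A}(N)\exp(\Omega/2\pi i\hbar)$ vanishes in degree $2n+2$, where $N$ is the normal bundle. The condition is necessary on every manifold. It is also sufficient, in every dimension and with no deformation, when multiplication by $\omega^n$ is injective on the second leafwise cohomology.
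\end{abstract}

\maketitle

\section*{Introduction}

Let $(M,\omega)$ be a presymplectic manifold of rank $2n\geq2$. The kernel $C$ of $\omega$ is an involutive distribution, and the space $\boldsymbol{P}$ of its leaves is the reduced phase space of a constrained system. Since $\boldsymbol{P}$ is rarely a manifold, one replaces its functions with the differential graded (DG) algebra $\Lb$ of leafwise forms. This algebra carries a Poisson bracket up to homotopy \cite{op,cf}, and quantizing $\boldsymbol{P}$ means deforming it to an $A_\infty$-algebra.

Vitagliano \cite{v} constructed the $A_\infty$-algebra $\mathbb{D}$ of differential operators on the leaf space of any foliation. Its $k$-th operation lowers the order by $k-1$, so its Rees algebra quantizes the cotangent bundle of that leaf space. For a general presymplectic manifold, Cattaneo and Felder \cite{cf} obtain only a \emph{curved} $A_\infty$-algebra, which has no cohomology. Removing the curvature, or \emph{anomaly}, meets an obstruction in $H^2(\Lb)$ at every order in $\hbar$. Sti\'enon, Vitagliano and Xu \cite{svx} record as an open question when a flat quantization exists. The general existence results that I know of assume that the obstruction space vanishes \cite{cf,am}, that the Atiyah--Molino class vanishes \cite{bo}, or, in the holomorphic setting, that the obstruction space is covered by de Rham cohomology \cite{nt,bk}.

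In this paper I determine, in a range of dimensions, which part of the anomaly survives deformations of $\omega$. A flat quantization has a characteristic class $\Omega\in[\omega]+\hbar H^2(M)[[\hbar]]$. Put $N:=TM/C$ and consider the equation
\begin{equation}\label{index}
\Big[\widehat{A}(N)\exp\frac{\Omega}{2\pi i\hbar}\Big]_{2n+2}=0,
\end{equation}
where the subscript denotes the component of degree $2n+2$. The main result, Theorem \ref{main}, is the following $h$-principle.

\smallskip
\emph{Let $M$ be open, of homotopy dimension at most $2n+2$. Then $\Omega$ solves \eqref{index} if and only if $\omega$ can be deformed, through cohomologous presymplectic forms of rank $2n$, to a form admitting a flat quantization of class $\Omega$.}
\smallskip

This covers all open presymplectic manifolds whose leaves have dimension at most three. Closed manifolds with two-dimensional leaves are covered up to concordance. No hypothesis is made on the holonomy or on $H^2(\Lb)$, and the quantization exists to all orders in $\hbar$. Two further results hold in every dimension. Equation \eqref{index} is always necessary, together with its analogues in higher degrees (Theorem \ref{vanishing}). It is sufficient for $\omega$ itself when $\omega^n$ multiplies $H^2(\Lb)$ injectively into $H^{2n+2}(M)$ (Theorem \ref{exact}).

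The new content lies in the two sufficiency statements. Theorem \ref{vanishing} is a real, foliated counterpart of a theorem of Baranovsky \cite{ba} on algebraic and holomorphic coisotropic subvarieties. Like that theorem, it rests on the local index theorem of \cite{bnt,ffs}.

The proof of the $h$-principle follows the pattern set by Haefliger and Thurston for foliations \cite{h,t}. First, a general position argument gives a quantization near the $(2n+1)$-skeleton. Second, the failure to extend it over a $(2n+2)$-cell is measured by a compactly supported inner automorphism of the Moyal algebra. Third, after changing the foliation, only the trace of this automorphism matters. Finally, these traces form a cocycle representing the class in \eqref{index}.

Section \ref{alg} contains two algebraic facts about the Moyal product. Section \ref{geo} compares three descriptions of a quantization and recalls what is needed about Haefliger structures. The theorems are proved in Section \ref{anomaly}, which ends with examples.

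\subsection{Conventions and notations}

Presymplectic forms are real and of constant rank $2n\geq 2$. All other functions, forms and cohomology classes are complex. A manifold is \emph{open} if it has no compact component. It has \emph{homotopy dimension} at most $d$ if it is homotopy equivalent to a locally finite simplicial complex of dimension at most $d$.

I write $\Lambda(M)$ for differential forms, $(\Lb,\overline{d})$ for leafwise forms, and $\mathcal{O}$ for the sheaf of basic functions. On $\R^{2n}$, put $\omega=\frac12\omega_{ab}du^a\wedge du^b$ with constant coefficients, and $\{u^a,u^b\}=\pi^{ab}$ with $\omega_{ab}\pi^{bc}=-\delta_a^c$. The Moyal product is
\[
a\star b=\exp\big(\tfrac{\hbar}{2}\pi^{cd}\partial_{c}\partial'_{d}\big)\,a(u)b(u')\big|_{u'=u}.
\]
I put $\ad_\star a\,(b):=a\star b-b\star a$ and $[a,b]:=\hbar^{-1}\ad_\star a\,(b)$. A \emph{Darboux chart} of $M$ is an open subset which is a product of two balls, such that the second projection $f$ takes values in $\R^{2n}$ and pulls the standard form back to $\omega$. Conventions on $A_\infty$-algebras and contraction data are those of \cite{v}.

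\section{Algebraic Preliminaries}\label{alg}

\subsection{The Weyl Algebra and the Local Index Theorem}

Let $W_n=\C[[y^1,\ldots,y^{2n},\hbar]]$, with the Moyal product and the bracket $[\cdot,\cdot]$. Give \emph{weight} $1$ to $y^a$ and weight $2$ to $\hbar$. The terms of degree $2$ and $0$ in $y$ form the Lie subalgebra
\[
\mathfrak{h}_n=\mathfrak{sp}_{2n}(\C)[[\hbar]]\oplus\C[[\hbar]].
\]
Let $\pr:W_n\to\mathfrak{h}_n$ be the projection onto these terms. Define invariant polynomials $P_k$ of degree $k$ on $\mathfrak{h}_n$ by
\[
\sum_kP_k(X+z)={\det}^{1/2}\Big(\frac{\hbar X/2}{\sinh(\hbar X/2)}\Big)e^{z}.
\]
In particular $P_k=z^k/k!+O(\hbar^2)$.

Lie algebra cochains will be $\hbar$-multilinear. A $j$-cochain $c$ is evaluated on a $W_n$-valued $1$-form $A$ by $c(A):=c(A,\ldots,A)/j!$. The Chern--Weil cocycle $\chi(P_k)$ is the $2k$-cochain, relative to $\mathfrak{h}_n$, defined by
\[
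\chi(P_k)(A)=P_k\big(\tfrac12[\pr A,\pr A]-\tfrac12\pr[A,A]\big).
\]
I use the following form of the local index theorem.

\begin{theorem}[Feigin--Felder--Shoikhet {\cite[Sections 2 and 5]{ffs}}]\label{FFS}
On the polynomial Weyl algebra in $2k$ variables, with $\hbar$ inverted, there is a Hochschild cocycle $\tau_{2k}$ which factors through the map
\[
a_0\otimes\cdots\otimes a_{2k}\longmapsto\sum_{\sigma\in S_{2k}}(-)^\sigma a_0\otimes\partial_{\sigma(1)}a_1\otimes\cdots\otimes\partial_{\sigma(2k)}a_{2k}.
\]
The skew-symmetrization of $\tau_{2k}(1\otimes{}\cdot{})$ is a Lie algebra cocycle relative to $\mathfrak{h}_k$. Its relative cohomology class is an invertible multiple of that of $\chi(P_k)$.
\end{theorem}

\begin{lemma}\label{primitive}
For every $k>n$ there is a continuous $(2k-1)$-cochain $b_k$ on $W_n$, relative to $\mathfrak{h}_n$ and with values in $\hbar\C[[\hbar]]$, whose coboundary is $\chi(P_k)$.
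\end{lemma}

\begin{proof}
Embed $W_n$ in $W_k$ using the first $2n$ variables. This is compatible with $\pr$ and $P_k$. The cocycle $\tau_{2k}$ vanishes on $W_n$, since every summand above contains a derivative in the last variable. Hence $\chi(P_k)$ has a relative primitive $b_k$ on polynomials, with $\hbar$ inverted.

On monomials in $y$ of total degree $d$, the value of $\chi(P_k)$ is a multiple of $\hbar^{d/2-k}$. The bracket has weight $-2$. So, after replacing $b_k$ with one of its homogeneous components, its value on monomials of total degree $d$ is a multiple of $\hbar^{d/2-k+1}$, and is zero for $d$ odd. Thus $b_k$ extends continuously to power series. A relative cochain vanishes when one argument is constant, so only $d\geq2k-1$ contributes. The exponent of $\hbar$ is then positive.
\end{proof}

\subsection{Inner Automorphisms with Compact Support}

Since $\ad_\star a=O(\hbar)$, the Baker--Campbell--Hausdorff series of the Moyal commutator defines a group law $\bullet$ on $C^\infty(U)[[\hbar]]$, for $U\subset\R^{2n}$ open. Modulo $\hbar$ it is the sum. This gives a sheaf of groups $\E$ on $\R^{2n}$, which acts on the Moyal algebra by $a\mapsto\exp\ad_\star a$.

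Let $E$ be the group of global sections of $\E$ with compact support. Moyal commutators have integral zero. Hence
\[
\Tr:E\longrightarrow\C[[\hbar]],\qquad\Tr a:=\int a\,\frac{\omega^n}{n!},
\]
is a surjective group homomorphism. Translations $\tau_v$ act on $E$ by automorphisms.

\begin{lemma}\label{perfect}
The kernel of $\Tr$ is generated by the commutators and by the elements $(\tau_va)\bullet a^{-1}$, with $a\in E$ and $v\in\R^{2n}$.
\end{lemma}

\begin{proof}
These elements lie in the kernel. Conversely, let $\Tr a=0$. The leading term of $a$ is a sum of derivatives $\partial_jg$ of compactly supported functions. I first show that each $\partial_jg$ is a sum of two differences of translates. This fact is due to Meisters \cite{me}.

Write $\tau_s$ for the translation by $s$ in the $j$-th direction, and put $\Sigma:=\sum_{k\in\mathbb{Z}}\tau_k$. The periodic function $\Sigma\partial_jg$ has mean zero in the $j$-th variable. As $\sqrt2$ is Diophantine, Fourier series give $\Sigma\partial_jg=(\tau_{\sqrt2}-1)\Sigma v$ with $v$ smooth and compactly supported. Then $r:=\partial_jg-(\tau_{\sqrt2}-1)v$ satisfies $\Sigma r=0$. Therefore $w:=-\sum_{k\geq0}\tau_kr$ has compact support, and $r=(\tau_1-1)w$.

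After multiplying $a$ by finitely many generators, I can thus assume $a=O(\hbar)$. Let $Q$ be a closed cube containing the support of $a$. Choose compactly supported functions $\ell_j$ which are linear near $Q$, with $\{\ell_j,\cdot\}=\partial_j$ there. For $g_1,\ldots,g_{2n}\in E$ supported in $Q$, the product
\[
\Phi(g):=\prod_j\big(\ell_j\bullet g_j\bullet\ell_j^{-1}\bullet g_j^{-1}\big)=\prod_j\big((e^{\hbar\partial_j}g_j)\bullet g_j^{-1}\big)
\]
is supported in $Q$ and has trace zero. It has the form $\hbar\sum_j\partial_jg_j+\hbar^2\Psi(g)$, where $\Psi$ is a power series in $\hbar$ of differential polynomials. A function supported in $Q$ with integral zero is the divergence of a vector field supported in $Q$. Hence $\Phi(g)=a$ can be solved order by order in $\hbar$.
\end{proof}

\section{Geometric Preliminaries}\label{geo}

\subsection{Three Descriptions of a Quantization}

\begin{definition}\label{flat}
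A \emph{flat quantization} of $(M,\omega)$ is an $A_\infty$-algebra structure $\{\alpha_k,\ k\geq1\}$ on $\Lb[[\hbar]]$, given by power series of multidifferential operators, such that
\[
\alpha_1=\overline{d}+O(\hbar),\qquad\alpha_2=\wedge+O(\hbar),\qquad\alpha_k=O(\hbar^{k-1})\quad(k\geq3),
\]
and $\alpha_2(g,g')-\alpha_2(g',g)=\hbar\{g,g'\}+O(\hbar^2)$ for local basic functions $g,g'$.
\end{definition}

The flat deformations $\{\mu_k\}$ of \cite{cf} satisfy this definition after the rescaling $\alpha_k=\hbar^{k-2}\mu_k$. I do not prescribe the leading terms of the higher operations.

\begin{definition}
A \emph{sheaf quantization} of $(M,\omega)$ is a sheaf $\mathcal{A}$ of $\C[[\hbar]]$-algebras with $\mathcal{A}/\hbar\mathcal{A}=\mathcal{O}$, together with an atlas of isomorphisms with the Moyal algebras of Darboux charts. These must induce the identity of $\mathcal{O}$, and their transition maps must be power series of differential operators.
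\end{definition}

The third description is Fedosov's \cite{f,nt}. Let $J$ be the bundle of infinite jets of basic functions, and $D_0$ its canonical flat connection. Fix an isomorphism $J\simeq\widehat{S}N^*$ of bundles of Poisson algebras which induces the identity of $N^*$. It exists by the formal Darboux lemma, since the local choices differ by a pro-unipotent group. Any two such isomorphisms differ by $\exp\{g,\cdot\}$, with $g$ a section of $\widehat{S}^{\geq3}N^*$. One has
\[
D_0=\nabla+\{A_0,\cdot\},\qquad R^\nabla+\nabla A_0+\tfrac12\{A_0,A_0\}=\omega,
\]
where $\nabla$ is a symplectic connection in $N$, and the $1$-form $A_0$ has no terms of degree $0$ or $2$ in the fiber variables $y$.

Let $\W:=\widehat{S}N^*[[\hbar]]$, a bundle of algebras with fiber $W_n$. Any $A\in\Lambda^1(M,\W)$ determines a $W_n$-valued connection form $\nabla+A$ on the symplectic frame bundle of $N$. Its curvature is
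\[
F_A=R^\nabla+\nabla A+\tfrac12[A,A].
\]
I call $A$ a \emph{Fedosov connection} if $A=A_0+O(\hbar)$ and $F_A$ is scalar. Then $F_A=\omega+O(\hbar)$ is closed, and $D_A:=\nabla+[A,\cdot]$ squares to zero.

Sections $g$ of $\W$ form a group under $\bullet$. They act by the \emph{gauge transformations}
\[
g\cdot A=A-\hbar\,\frac{\exp\ad_\star g-1}{\ad_\star g}\,D_Ag,
\]
which preserve a scalar curvature. The stabilizer of $A$ consists of the $D_A$-flat sections. Central sections are not divided out.

Let $A$ be a Fedosov connection. Write $D_A=-\delta+D'$, where locally $\delta=du^a\,\partial/\partial y^a$, and $D'$ does not lower the weight. Choose a complement to $C$, with local frame $V_a$ dual to $du^a$, and put $\delta^*:=y^ai_{V_a}$. There are the usual Koszul contraction data $(p_0,j_0,h_0)$ for $(\Lambda(M,\W),-\delta)$ over $\Lb[[\hbar]]$. Here $p_0$ sets $y=0$ and restricts to the leaves, $j_0$ is the inclusion, and $h_0$ is a multiple of $\delta^*$ on each homogeneous component. Since $h_0$ raises the weight, the series in the Perturbation Lemma converge. They give contraction data $(p,j,h)$ for $(\Lambda(M,\W),D_A)$.

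The same argument, carried out modulo $\hbar$, needs no Fedosov connection. It shows that, on every open set,
\begin{equation}\label{qiso}
p_0:(\Lambda(M,J),D_0)\longrightarrow(\Lb,\overline{d})\quad\text{is a quasi-isomorphism.}
\end{equation}

\begin{lemma}\label{local}
Let $\Omega=\omega+O(\hbar)$ be a closed $2$-form. On a Darboux chart with projection $f$, there is a Fedosov connection with curvature $\Omega$. It is unique up to gauge transformations. Its flat sections form the Moyal algebra, so its sheaf of stabilizers is $f^{-1}\E$.
\end{lemma}

\begin{proof}
First identify $J$ with $\widehat{S}N^*$ by Taylor expansion in the coordinates $u^a$. Then $\nabla=d$, and
\[
A^{\st}:=\omega_{ab}\,du^ay^b
\]
is a Fedosov connection with curvature $\omega$. Its flat sections are the $\widehat{a}:=a(u+y)$. The fixed identification differs from this one by some $\exp\{g,\cdot\}$. Transform $d+A^{\st}$ by $\exp[g,\cdot]$ and add a scalar primitive of $\Omega-\omega$ divisible by $\hbar$. This proves existence.

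If two solutions differ by $\hbar^r\xi+O(\hbar^{r+1})$, with $r\geq1$, then $D_0\xi=0$. By \eqref{qiso} and the leafwise Poincar\'e lemma, $\xi=D_0g$. The gauge transformation $\hbar^{r-1}g$ removes the discrepancy at order $r$. Uniqueness follows by induction.
\end{proof}

\begin{proposition}\label{three}
The following are equivalent: $(M,\omega)$ has a flat quantization; it has a sheaf quantization; it has a Fedosov connection. The class $[F_A]\in[\omega]+\hbar H^2(M)[[\hbar]]$ depends only on the sheaf quantization.
\end{proposition}

\begin{proof}
\emph{From sheaves to connections.} The jets of sections of $\mathcal{A}$ form a flat bundle of algebras. Its fiberwise isomorphisms with $\W$ lifting $J\simeq\widehat{S}N^*$ form a torsor under the pro-unipotent group $\exp\ad_\star\W$. So there is a global one, unique up to gauge. Continuous $\hbar$-linear derivations of $W_n$ have the form $[a,\cdot]$. Hence the flat connection becomes $D_A$ for a Fedosov connection $A$, which is unique up to a scalar $1$-form. Thus $[F_A]$ is well defined. Changing $J\simeq\widehat{S}N^*$ transforms $\nabla+A$ by some $\exp[g,\cdot]$ and does not affect $F_A$. Conversely, the flat sections of a Fedosov connection form a sheaf quantization by Lemma \ref{local}.

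\emph{From connections to $A_\infty$-algebras.} Transfer the product of the DG algebra $(\Lambda(M,\W),D_A)$ along $(p,j,h)$, as in \cite{v}. Thus $\alpha_1$ is the perturbed differential and $\alpha_k=p\beta_k$ for $k\geq2$, where
\[
\gamma_1=-j,\qquad\gamma_k=h\beta_k,\qquad\beta_k=\sum_{l+m=k}\pm\gamma_l\star\gamma_m.
\]
Modulo $\hbar$, one has $p=p_0$, and $j$ sends a basic function to its jet. This gives the conditions on $\alpha_1$ and $\alpha_2$.

The space $Z:=\ker\delta^*$ is closed under the undeformed product. It contains the images of $j$ and $h$, and $h$ kills it. By induction, $\gamma_k$ takes values in $\hbar^{k-1}Z$, and $\beta_k=O(\hbar^{k-2})$. For $k\geq3$, every summand of the leading term of $\beta_k$ has a factor vanishing at $y=0$. So $\alpha_k=O(\hbar^{k-1})$. The map $j$ identifies $\ker\alpha_1$ in degree zero with the algebra of flat sections.

\emph{From $A_\infty$-algebras to sheaves.} Let $\mathcal{A}:=\ker\alpha_1$ in degree zero. The product $\alpha_2$ is associative on $\mathcal{A}$. In a Darboux chart, the leafwise Poincar\'e lemma shows that restriction to a transversal $T$ identifies $\mathcal{A}$ with $C^\infty(T)[[\hbar]]$. The inverse map is a series of differential operators in the transverse variables. So $\alpha_2$ induces a differential star product on the ball $T$. Every such product is equivalent to the Moyal product \cite{gr}.
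\end{proof}

I call $[F_A]$ the \emph{class} of the quantization. It is compatible with pull-backs along maps transverse to the foliation.

\subsection{Haefliger Structures}\label{haef}

Three \'etale groupoids over $\R^{2n}$ will occur. The first is the groupoid $\Gamma$ of germs of symplectomorphisms. The second is the groupoid $\Gamma^\hbar$ of germs of isomorphisms of Moyal algebras of the form $(\mathrm{id}+\hbar T_1+\cdots)\circ\varphi_*$, with $\varphi$ symplectic and the $T_r$ differential operators. The third is the \'etale space of $\E$, with source equal to target. There are homomorphisms
\[
\E\longrightarrow\Gamma^\hbar\longrightarrow\Gamma.
\]
The second is surjective, and its kernel is the image of the first \cite{f,gr}.

Let $\mathcal{G}$ be one of these groupoids. A \emph{$\mathcal{G}$-structure} on a space $Y$ is given by local continuous maps to $\R^{2n}$, related by a $\mathcal{G}$-valued cocycle. It is \emph{regular} if $Y$ is a manifold and the local maps are submersions. A regular $\Gamma$-structure is a presymplectic form. A lift of it to $\Gamma^\hbar$ is a sheaf quantization. An $\E$-structure is a map $f:Y\to\R^{2n}$ together with an $f^{-1}\E$-torsor. Two structures are \emph{concordant} if they are the ends of a structure on $Y\times[0,1]$.

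I use the following classical facts.
\begin{enumerate}
\item[(H1)] Concordance classes of $\mathcal{G}$-structures on a CW complex $Y$ correspond to homotopy classes of maps from $Y$ to the classifying space $B\mathcal{G}$. The same holds relative to a subcomplex \cite{h}.
\item[(H2)] A $\mathcal{G}$-structure on a manifold, or on a finite complex, is the pull-back of a regular one, its \emph{graph}. For a manifold $Y$, the graph is obtained by gluing neighborhoods, in $Y\times\R^{2n}$, of the graphs of the local maps. Consequently, natural de Rham classes of regular structures extend to concordance invariant classes of all structures \cite{h,bh}.
\item[(H3)] Let $M$ be open and $Z$ a foliated manifold with normal bundle $N_Z$. The differential is a weak equivalence from the space of maps $M\to Z$ transverse to the foliation to the space of fiberwise surjective bundle maps $TM\to N_Z$ (Gromov and Phillips \cite{g,p}).
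\end{enumerate}
By (H2), every $\Gamma^\hbar$-structure has a class $\Omega$.

\begin{lemma}
The spaces $B\Gamma$, $B\Gamma^\hbar$ and $B\E$ are simply connected.
\end{lemma}

\begin{proof}
The space of units is contractible, so $\pi_1(B\mathcal{G})$ is generated by the path components of the space of arrows. It suffices to show that every arrow is a germ of a global section which is the identity outside a compact set.

For $\E$, use a cut-off function. A symplectic germ extends to a compactly supported Hamiltonian diffeomorphism, which settles $\Gamma$. Such a diffeomorphism lifts to a compactly supported automorphism of the Moyal algebra, by integrating the Heisenberg equation \cite{f}. Two lifts of a germ differ by an element of $\E$. This settles $\Gamma^\hbar$.
\end{proof}

\subsection{Torsors in General Position}

The next lemma treats all orders in $\hbar$ at once.

\begin{lemma}\label{soft}
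Let $Y$ be a compact metric space and $f:Y\to\R^{2n}$ a continuous map with countable fibers. Then every $f^{-1}\E$-torsor on $Y$ has a section.
\end{lemma}

\begin{proof}
I claim that the sheaf of rings $f^{-1}C^\infty$ has partitions of unity. Fix an open cover of $Y$. A fiber $f^{-1}(u)$ is compact and totally disconnected. So it is covered by finitely many pairwise disjoint open sets $O_{u,i}$, each contained in a member of the cover. These also cover $f^{-1}(V_u)$ for some neighborhood $V_u$ of $u$. Take a smooth partition of unity $\rho_u$ on $f(Y)$ subordinate to finitely many $V_u$. The products of $f^*\rho_u$ with the characteristic functions of the $O_{u,i}$ are the required sections.

As a sheaf of sets, $f^{-1}\E$ is a module over $f^{-1}C^\infty$. Hence its sections over closed subsets extend to $Y$. Now cover $Y$ by finitely many closed sets on which the torsor is trivial, and extend a section over these sets one at a time.
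\end{proof}

For $a\in E$, choose a convex body $Q$ whose interior contains the support of $a$. On $Q\times[0,1]$, consider the projection to $Q$ and the trivial torsor. Trivialize the torsor on the boundary by $a$ on $Q\times\{1\}$, and by the unit elsewhere. This defines
\[
m(a)\in\pi_{2n+1}(B\E,\R^{2n})=\pi_{2n+1}(B\E).
\]
The class does not depend on $Q$. Stacking cylinders shows that $m$ is a group homomorphism.

\begin{lemma}\label{onto}
The homomorphism $m:E\to\pi_{2n+1}(B\E)$ is surjective.
\end{lemma}

\begin{proof}
Represent a class $x$ by a map $f:S^{2n+1}\to\R^{2n}$ and a torsor $\mathcal{T}$. The torsor extends to a neighborhood of the graph of $f$, so $f$ can be replaced by any nearby map. Choose a fine triangulation and a generic simplexwise affine approximation. I can then assume that $\mathcal{T}$ is trivial on every simplex, and that $f$ is injective on every simplex of dimension at most $2n$.

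By Lemma \ref{soft}, $\mathcal{T}$ has a section on the $2n$-skeleton. By the homotopy addition theorem, $x$ is the sum of the classes $x_\tau\in\pi_{2n+1}(B\E,\R^{2n})$ of the $(2n+1)$-simplices $\tau$.

The image $Q:=f(\tau)$ is a convex polytope. The fibers of $f|_\tau$ are segments, which reduce to points exactly over $\partial Q$. So $\partial\tau=\tau_-\cup\tau_+$, where $\tau_\pm$ both map homeomorphically onto $Q$ and meet over $\partial Q$. In a trivialization of $\mathcal{T}|_\tau$, the section on $\partial\tau$ is a pair $g_\pm$ of sections of $\E$ over $Q$, with equal germs along $\partial Q$. Then $a:=g_-^{-1}\bullet g_+$ has compact support in the interior of $Q$. Changing the trivialization by $g_-$ shows that $x_\tau=\pm m(a)$.
\end{proof}

\section{The Anomaly of a Presymplectic Foliation}\label{anomaly}

\subsection{The Index Class}

For $\Omega\in[\omega]+\hbar H^2(M)[[\hbar]]$ put
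\[
I_k(\Omega):=(-2\pi i\hbar)^k\Big[\widehat{A}(N)\exp\frac{\Omega}{2\pi i\hbar}\Big]_{2k}\in H^{2k}(M)[[\hbar]].
\]
I abbreviate $I:=I_{n+1}$, $P:=P_{n+1}$ and $b:=b_{n+1}$. Thus \eqref{index} reads $I(\Omega)=0$.

Represent the class by a closed form $\Omega=\omega+O(\hbar)$, and let $A\in\Lambda^1(M,\W)$ be arbitrary. Let $F_{\pr A}$ be the curvature of the $\mathfrak{h}_n$-valued connection $\nabla+\pr A$. It is the curvature of a formal family of complex symplectic connections in $N\otimes\C$, plus an exact scalar form. By Chern--Weil theory, the closed form
\[
P_k(A,\Omega):=P_k(F_{\pr A}-\Omega)
\]
represents $I_k(\Omega)$.

Evaluate the cochain $b_k$ of Lemma \ref{primitive} on the connection form $\nabla+A$. Since $b_k$ is relative, the result is a form $b_k(A)$ on $M$. The structure equation gives
\begin{equation}\label{db}
d\,b_k(A)=P_k(F_{\pr A}-\pr F_A)+\tfrac{1}{(2k-2)!}\,b_k(F_A,A,\ldots,A).
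\end{equation}
The last term does not involve the scalar part of $F_A$. In particular,
\begin{equation}\label{trans}
P_k(A,\Omega)=d\,b_k(A)\qquad\text{whenever }F_A=\Omega\text{ and }k>n.
\end{equation}
Together with Proposition \ref{three}, this proves the following.

\begin{theorem}\label{vanishing}
If $(M,\omega)$ has a flat quantization of class $\Omega$, then $I_k(\Omega)=0$ for all $k>n$.
\end{theorem}

\begin{remark}
The conormal bundle of a foliation of codimension $q$ has an exact presymplectic form of rank $2q$. Its leaf space is the cotangent bundle quantized by $\mathbb{D}$. In this case the equations $I_k(0)=0$, for $k>q$, are instances of the Bott vanishing theorem.
\end{remark}

The product of $\omega^n$ with a form vanishing on the leaves is zero. So there is a well defined map $\omega^n\wedge:H^2(\Lb)\to H^{2n+2}(M)$, as observed in \cite{km2}.

\begin{theorem}\label{exact}
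Suppose that $\omega^n\wedge:H^2(\Lb)\to H^{2n+2}(M)$ is injective. Then $(M,\omega)$ has a flat quantization of class $\Omega$ if and only if $I(\Omega)=0$.
\end{theorem}

\begin{proof}
Assume $I(\Omega)=0$. Suppose that $A=A_0+O(\hbar)$ satisfies
\[
F_A=\Omega+\hbar^r\rho+O(\hbar^{r+1}),\qquad\rho\in\Lambda^2(M,J).
\]
For $r=1$ one can take $A=A_0$. The Bianchi identity gives $D_0\rho=0$.

Recall that $P=z^{n+1}/(n+1)!+O(\hbar^2)$, and that $b$ takes values in $\hbar\C[[\hbar]]$. The scalar part of $F_{\pr A}-\Omega$ is $-\omega+O(\hbar)$. So \eqref{db} becomes
\[
d\,b(A)=P(A,\Omega)-\hbar^r\,\frac{(-\omega)^n}{n!}\wedge\rho|_{y=0}+O(\hbar^{r+1}).
\]
Hence the image of $[p_0\rho]$ under $\omega^n\wedge$ is a nonzero multiple of the coefficient of $\hbar^r$ in $I(\Omega)$, and vanishes. By the hypothesis and \eqref{qiso}, $\rho=D_0\xi$. Replace $A$ with $A-\hbar^r\xi$ and continue by induction. The converse is Theorem \ref{vanishing}.
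\end{proof}

\subsection{The Obstruction on a Cell}

Let $A',A$ be two $\W$-valued $1$-forms with the same scalar curvature $\Omega$. Put $A_s:=A'+s(A-A')$ and
\begin{align*}
\mathrm{cs}(A',A)&:=(n+1)\int_0^1P\big(\pr(A-A'),F_{\pr A_s}-\Omega,\ldots,F_{\pr A_s}-\Omega\big)\,ds,\\
\kappa(A',A)&:=\mathrm{cs}(A',A)+b(A')-b(A).
\end{align*}
Since $d\,\mathrm{cs}(A',A)=P(A,\Omega)-P(A',\Omega)$, the $(2n+1)$-form $\kappa(A',A)$ is closed by \eqref{trans}. It does not change when the same scalar $1$-form is added to $A'$ and $A$.

Its cohomology class does not change when either connection is transformed by $\exp[g,\cdot]$, with $g$ a section of $\hbar\W+\widehat{S}^{\geq3}N^*$. Indeed, apply $\exp[sg,\cdot]$ on the product of the manifold with the $s$-axis, and restrict the resulting closed form $\kappa$ to $s=0$ and $s=1$.

Now let $f:Z\to\R^{2n}$ be a submersion and $\mathcal{T}$ an $f^{-1}\E$-torsor. A cocycle for $\mathcal{T}$ consists of gauge transformations fixing $A^{\st}$. It splits in the soft sheaf of all gauge transformations. This gives a Fedosov connection $A_{\mathcal{T}}$ with curvature $\omega$, whose torsor of gauge equivalences with $A^{\st}$ is $\mathcal{T}$. It is unique up to gauge. So $[\kappa(A^{\st},A_{\mathcal{T}})]$ is a natural class of regular $\E$-structures. By (H2) it defines a homomorphism
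\[
\kappa:\pi_{2n+1}(B\E)\longrightarrow\C[[\hbar]].
\]

\begin{lemma}\label{trace}
For all $a\in E$ one has $\kappa(m(a))=\pm\hbar\Tr a$, with a sign independent of $a$.
\end{lemma}

\begin{proof}
Let $\theta:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. On $\R^{2n}\times[0,1]$ consider
\[
A:=(\theta\widehat{a})\cdot A^{\st}=A^{\st}-\hbar\,d\theta\,\widehat{a}.
\]
This connection equals $A^{\st}$ near the ends and away from the support of $a$. Up to a fixed sign it represents $m(a)$. So $\pm\kappa(m(a))$ is the integral of the compactly supported form $\kappa(A^{\st},A)$.

For degree reasons $b(A^{\st})=0$. Moreover
\[
b(A)=d\theta\wedge\sum_Lc_L\,(\partial^La)\,\omega^n,
\]
where $L$ runs over multi-indices and the constants $c_L\in\C[[\hbar]]$ tend to zero $\hbar$-adically. The term with no derivative is absent, because $b$ vanishes on constants. So $b(A)$ has integral zero.

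Finally, $\pr(A-A^{\st})$ and $F_{\pr A_s}$ are both multiples of $d\theta$. Hence only the derivative of $P$ at $X=0$, $z=-\omega$ contributes to the Chern--Simons form. As $P$ has no term linear in $X$,
\[
\mathrm{cs}(A^{\st},A)=-\hbar\,a\,d\theta\wedge(-\omega)^n/n!.
\]
Its integral is $\pm\hbar\Tr a$.
\end{proof}

Regard $B\Gamma^\hbar\to B\Gamma$ as an inclusion, by means of the mapping cylinder. The homomorphism $\E\to\Gamma$ factors through the space of units, which is contractible. This gives a homomorphism
\[
\nu:\pi_{2n+1}(B\E)\longrightarrow\pi_{2n+2}(B\Gamma,B\Gamma^\hbar).
\]
Explicitly, let $(f,\mathcal{T})$ be an $\E$-structure on the sphere $S^{2n+1}$. Extend $f$ to the disk. This is a $\Gamma$-structure on the disk, and $\mathcal{T}$ lifts it to $\Gamma^\hbar$ on the boundary. The next proposition is the key step.

\begin{proposition}\label{key}
The homomorphism $\kappa$ takes values in $\hbar\C[[\hbar]]$, and there is a homomorphism
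\[
\mu:\hbar\C[[\hbar]]\longrightarrow\pi_{2n+2}(B\Gamma,B\Gamma^\hbar)
\]
such that $\nu=\mu\circ\kappa$.
\end{proposition}

\begin{proof}
By Lemmas \ref{onto} and \ref{trace}, the image of $\kappa$ is $\hbar\C[[\hbar]]$, and it suffices to show that $\nu\circ m$ vanishes on the kernel of $\Tr$. It vanishes on commutators, since its target is abelian.

A translation $\tau_v$ is an automorphism of the Moyal algebra, so its germs are arrows of $\Gamma^\hbar$. Therefore translating $f$ and $\mathcal{T}$ by $v$ gives an isomorphic $\Gamma$-structure on the disk, with an isomorphic lift on the boundary. Since $B\Gamma^\hbar$ is simply connected, base points play no role, and $\nu m(\tau_va)=\nu m(a)$. Now apply Lemma \ref{perfect}.
\end{proof}

\subsection{The $h$-Principle}

\begin{theorem}\label{main}
Let $(M,\omega)$ be a presymplectic manifold of rank $2n\geq2$ and homotopy dimension at most $2n+2$. Let $\Omega\in[\omega]+\hbar H^2(M)[[\hbar]]$. The following are equivalent.
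\begin{enumerate}
\item $I(\Omega)=0$.
\item The $\Gamma$-structure of $\omega$ is concordant to one which lifts to a $\Gamma^\hbar$-structure of class $\Omega$.
\end{enumerate}
If $M$ is open, they are also equivalent to the following.
\begin{enumerate}
\item[(3)] There is a smooth path $\omega_t$, $t\in[0,1]$, of cohomologous presymplectic forms of rank $2n$, such that $\omega_0=\omega$ and $(M,\omega_1)$ has a flat quantization of class $\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
The isomorphism class of $N$ does not change along a concordance or along a path of presymplectic forms. So (3) implies (1) by Theorem \ref{vanishing}, and (2) implies (1) by the same theorem applied to the graph. Now assume (1), and represent the class by a closed form $\Omega=\omega+O(\hbar)$.

\smallskip
\emph{Step 1: general position.} Let $\phi:K\to M$ be a homotopy equivalence from a locally finite complex of dimension at most $2n+2$. Denote by $K^j$ the $j$-skeleton. Subdivide $K$ so that each closed simplex $\sigma$ is mapped into a Darboux chart $U_\sigma$, with projection $f_\sigma$.

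Perturb $\phi$ slightly, by induction on the simplices $\sigma$ of dimension at most $2n$, keeping it fixed on $\partial\sigma$ at each stage. Use a locally finite triangulation of the interior of $\sigma$ whose mesh tends to zero at $\partial\sigma$. Make $f_\sigma\circ\phi$ affine and injective on each of its simplices. A leaf meets a chart in countably many plaques. So, at the end, the preimage of every leaf in $K^{2n}$ is countable.

Embed $K$ properly in some $\R^l$. Replace $M$ with $M\times\R^l$, the charts with their products with $\R^l$, and the forms with their pull-backs. The graph of $\phi$ then exhibits $K$ as a closed subset of $M$. Statement (2) depends only on the structure induced on $K$, so this replacement is harmless.

\smallskip
\emph{Step 2: the $(2n+1)$-skeleton.} For each $\sigma$, let $A_\sigma$ be the Fedosov connection on $U_\sigma$ with curvature $\Omega$ constructed in Lemma \ref{local}. I construct a Fedosov connection $A$ with curvature $\Omega$ near $K^j$, by induction on $j\leq2n+1$.

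Suppose that $A$ is defined near $K^{j-1}$, and let $\sigma$ be a $j$-simplex. By Lemma \ref{local}, the local gauge equivalences from $A_\sigma$ to $A$ form an $f_\sigma^{-1}\E$-torsor $\mathcal{T}_\sigma$ near $\partial\sigma$. Since $\partial\sigma\subset K^{2n}$, Lemma \ref{soft} gives a section of it over $\partial\sigma$, and hence over a neighborhood. Multiply this section of $\W$ by a cut-off function. The result is a gauge transformation $g$ on $U_\sigma$ such that $g\cdot A_\sigma=A$ near $\partial\sigma$. The germs of $A$ and of the connections $g\cdot A_\sigma$ agree where they overlap on $K^j$. So they define a Fedosov connection near $K^j$.

\smallskip
\emph{Step 3: the top cells.} Let $U$ be a neighborhood of $K^{2n+1}$ on which $A$ is defined. The connection $A$ lifts the $\Gamma$-structure to $\Gamma^\hbar$ over $U$. So there is a map of pairs
\[
\psi:(K,K^{2n+1})\longrightarrow(B\Gamma,B\Gamma^\hbar).
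\]
Let $o$ be its obstruction cochain. It assigns to a $(2n+2)$-simplex $\sigma$ the class of $\psi|_\sigma$ in $\pi_{2n+2}(B\Gamma,B\Gamma^\hbar)$. The coefficients are untwisted, because $B\Gamma^\hbar$ is simply connected.

The torsor $\mathcal{T}_\sigma$ is defined as in Step 2, and $(f_\sigma,\mathcal{T}_\sigma)$ is an $\E$-structure on $\partial\sigma$. Let $x_\sigma\in\pi_{2n+1}(B\E)$ be its class. By construction $o(\sigma)=\nu(x_\sigma)$. Proposition \ref{key} gives
\[
o=\mu\circ c,\qquad\text{where }c(\sigma):=\kappa(x_\sigma)\in\hbar\C[[\hbar]].
\]

I claim that the cochain $c$ represents $\pm I(\Omega)$. Shrink $U$ and extend $A$ to a $\W$-valued $1$-form on $M$. By \eqref{trans}, the pair $(P(A,\Omega),b(A)|_U)$ is a relative de Rham cocycle of $(M,U)$, whose absolute class is $I(\Omega)$. Evaluating it on the simplices $\sigma$ gives a simplicial cochain representing $I(\Omega)$. On $U_\sigma$ one has
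\[
P(A,\Omega)=d\big(\mathrm{cs}(A_\sigma,A)+b(A_\sigma)\big).
\]
By Stokes' theorem, the value on $\sigma$ is therefore, up to a fixed sign, the period of $\kappa(A_\sigma,A)$ over $\partial\sigma$. Now $A_\sigma$ was obtained from $A^{\st}$ by a transformation $\exp[g,\cdot]$ and the addition of a scalar form. Undo these operations on both $A_\sigma$ and $A$. This changes neither the period nor the torsor. So the period is $\kappa(x_\sigma)$, and the claim follows.

Since $I(\Omega)=0$, each coefficient of $c$ is a coboundary. Thus $c$ is the coboundary of a cochain $c'$ with values in $\hbar\C[[\hbar]]$, and $o$ is the coboundary of $\mu\circ c'$. By obstruction theory, $\psi$ is homotopic relative to $K^{2n}$ to a map into $B\Gamma^\hbar$. The resulting $\Gamma^\hbar$-structure has class $\Omega$ on $K^2$. As $H^2(K)\to H^2(K^2)$ is injective, it has class $\Omega$ on $K$. By (H1), this proves (2).

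\smallskip
\emph{Step 4: regularization.} Return to the original manifold $M$, and suppose that it is open. Take the concordance in (2) to be constant near its ends, and let $(Z,\omega_Z)$ be its graph. There is a homotopy $s_t:M\to Z$ with the following properties. The map $s_0$ is smooth and transverse to the foliation, and $s_0^*\omega_Z=\omega$. The map $s_1$ takes values in an open subset $Z_1$ which carries a sheaf quantization, whose class pulls back to $\Omega$.

Transport the surjection $TM\to s_0^*N_Z$ along the homotopy. By (H3) for $Z_1$, the resulting bundle map over $s_1$ is homotopic to the differential of a transverse map $s_1':M\to Z_1$. By (H3) for $Z$, the maps $s_0$ and $s_1'$ are joined by a smooth path of transverse maps. The pull-backs of $\omega_Z$ along this path are cohomologous presymplectic forms $\omega_t$ of rank $2n$. The pull-back of the quantization of $Z_1$ is a sheaf quantization of $\omega_1$ of class $\Omega$. Proposition \ref{three} now gives (3).
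\end{proof}

\begin{corollary}
Let $M$ be open, of homotopy dimension at most $2n+2$. Suppose that multiplication by $[\omega]^n$ maps $H^2(M)$ onto $H^{2n+2}(M)$. Then $\omega$ can be deformed, within its cohomology class, to a presymplectic form having a flat quantization. In particular, this holds for $M_0\times\R$, where $M_0$ is a closed connected presymplectic manifold with two-dimensional leaves and $[\omega]^n\neq0$.
\end{corollary}

\begin{proof}
Write $\Omega=[\omega]+\sum_{r\geq1}\hbar^r\Omega_r$. The constant term of $I(\Omega)$ vanishes, because $\omega^{n+1}=0$. The coefficient of $\hbar^r$ is $\pm[\omega]^n\Omega_r/n!$ plus terms not involving $\Omega_s$ for $s\geq r$. So $I(\Omega)=0$ can be solved recursively. The last statement follows from Poincar\'e duality.
\end{proof}

\subsection{Examples in Rank Two}

Let $n=1$, and let $e$ be the Euler class of $N$. Then $p_1(N)=e^2$, and \eqref{index} is the quadric
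\begin{equation}\label{quadric}
\Omega^2=-\frac{\pi^2\hbar^2}{3}\,e^2.
\end{equation}

\begin{example}
Kotschick and Morita \cite{km1} constructed flat surface bundles $M_0$ over closed oriented surfaces, with area preserving holonomy and nonzero signature. They are presymplectic, and $\int e^2=3\,\mathrm{sign}(M_0)$. So the classes of flat quantizations of cohomologous deformations of $M_0\times\R$ are exactly the $\Omega\in[\omega]+\hbar H^2(M_0)[[\hbar]]$ with
\[
\int_{M_0}\Omega^2=-\pi^2\hbar^2\,\mathrm{sign}(M_0).
\]
Such classes exist by the corollary, but $[\omega]$ itself is not one of them.
\end{example}

\begin{example}
Equation \eqref{quadric} can have no solution. Here I use a result of McDuff \cite{mc}, which relies on Banyaga's theorem \cite{ban} and is not needed elsewhere in the paper. For $n=1$, the homotopy fiber of
\[
(e,[\omega]):B\Gamma\longrightarrow K(\mathbb{Z},2)\times K(\R,2)
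\]
is $2$-connected. Its third homotopy group is identified with $\R$ by the Calabi invariant, which is the secondary invariant of the relation $\omega^2=0$. Thus a pair of classes $(e,w)$ on a $4$-dimensional complex comes from a $\Gamma$-structure if and only if $w^2=0$.

Let $M$ be $S^2\times\C P^2$ with a point removed. It has homotopy dimension $4$. The group $H^2(M)$ has a basis $x,h$ coming from the two factors, and $xh,h^2$ is a basis of $H^4(M)$. For dimension reasons, every oriented plane bundle on $M$ is a quotient of $TM$. By (H2) and (H3), $M$ has presymplectic forms of rank two with $e=h$ and $[\omega]=wx$, for every $w\in\R$.

For $\Omega=\lambda x+\lambda'h$, Equation \eqref{quadric} says that $\lambda\lambda'=0$ and $\lambda'^2=-\pi^2\hbar^2/3$. If $w\neq0$, then $\lambda$ is invertible and there is no solution. So no presymplectic form with these classes has a flat quantization. If $w=0$, every such form can be deformed to a quantizable one, and exactly two classes occur, namely $\pm i\pi\hbar h/\sqrt3$.
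\end{example}

\section*{Conclusions}

The anomaly of a presymplectic manifold has a topological part and a part which depends on the holonomy. The topological part includes the class $I(\Omega)$, which plays for flat quantizations the role that Bott's obstruction plays for foliations. In homotopy dimension at most $2n+2$, the remaining part can always be removed by a concordance, and on open manifolds by a deformation of $\omega$. On these manifolds the classes of flat quantizations, up to deformation, are precisely the zeros of one explicit polynomial.

Two questions are not settled here. First, outside the hypothesis of Theorem \ref{exact}, I do not decide whether a fixed form $\omega$ is quantizable. Second, in homotopy dimension larger than $2n+2$, I do not know whether the equations of Theorem \ref{vanishing} are sufficient up to deformation. Answering this would require the higher relative homotopy groups of $(B\Gamma,B\Gamma^\hbar)$.

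\end{document}
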